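\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{question}[Theorem]{Question}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Av}{\mathrm{Av}}

\title{Every bounded density shift is intrinsically ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every bounded density shift has a unique measure of maximal entropy, as conjectured by Garc\'ia-Ramos, Pavlov and Reyes. This measure is Bernoulli and is the limiting distribution of the periodic points. We also construct examples in which it has the largest possible frequency of ones, which answers two questions of the same authors in the negative.
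\end{abstract}

\section{Introduction}

Measures of maximal entropy describe the statistics of typical long words of a subshift. A subshift with exactly one such measure is called intrinsically ergodic. The usual way to prove uniqueness is to show that words can be joined at a small cost, and this becomes difficult when the subshift has constraints at every length scale.

Bounded density shifts, introduced by Stanley \cite{stanley}, are a natural class of this kind. The shift $X_f$ consists of the sequences of non-negative integers in which any $n$ consecutive letters add up to at most $f(n)$. Like $\beta$-shifts, these subshifts are hereditary. All $\beta$-shifts are intrinsically ergodic \cite{hofbauer}, but a transitive hereditary subshift need not be \cite{KLW}.

Garc\'ia-Ramos, Pavlov and Reyes \cite[Theorem 3.5]{GPR} used the decomposition theorem of Climenhaga and Thompson \cite{CT} to prove that $X_f$ is intrinsically ergodic, with equidistributed periodic points, provided that
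\begin{equation}\label{eq:gpr}
\int x_0\,d\mu<\alpha_f:=\lim_{n\to\infty}\frac{f(n)}{n}\quad\text{for every measure of maximal entropy }\mu .
\end{equation}
They verified \eqref{eq:gpr} when $\alpha_f$ is large ($\alpha_f>1/2$ for binary shifts), and conjectured that all bounded density shifts are intrinsically ergodic. They also asked whether a unique measure of maximal entropy on $X_f$ must be $K$ or Bernoulli \cite[Question 3.9]{GPR}. Our main result proves the conjecture and answers this question.

\begin{Theorem}\label{thm:intro}
Every bounded density shift has a unique measure of maximal entropy. This measure is Bernoulli, and it is the weak* limit of the uniform measures on the points of period at most $n$.
\end{Theorem}

We prove uniqueness and the Bernoulli property more generally for equilibrium states of potentials $\psi(x_0)$ with $\psi$ concave (Theorems \ref{thm:main} and \ref{thm:bernoulli}).

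The route to the conjecture proposed in \cite[Questions 3.7 and 3.8]{GPR} is to show that \eqref{eq:gpr} always holds. It does not.

\begin{Theorem}\label{thm:example}
For every $\alpha\in(0,1/2)$ there is a binary bounded density shift $X_f$ whose measure of maximal entropy satisfies $\mu([1]_0)=\alpha_f=\alpha$.
\end{Theorem}

Other special cases of the conjecture were known. Pavlov \cite{pavlovspec} treated functions for which $f(n)-\alpha_fn$ grows more slowly than $\log n$, further families appear in \cite{CP,pavlovslow}, and the synchronized case is in \cite[Section 4]{GPR}. The $K$ and Bernoulli properties of unique equilibrium states are studied in general settings in recent preprints of Wang \cite{wang} and Austin \cite{austin}. We do not use these, and we have not determined whether their criteria apply here.

Our proof rests on convexity. We generate two measures of maximal entropy from the same independent uniform variables, average the two sequences, and round the average. The result again has maximal entropy, and this forces the pasts of the two sequences to allow almost the same futures. One can then switch from one sequence to the other by erasing a single letter. If the measures were different, the positions of rare switches would carry more entropy than the erasures lose.

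Several ingredients come from earlier work. The averaging step is a form of McCann's displacement convexity \cite{mccann}. The entropy inequality for rounded midpoints on $\Z$ is due to Gozlan, Roberto, Samson and Tetali \cite{GRST} (see Slomka \cite{slomka} for $\Z^n$), and Lemma \ref{lem:concave} is a version of it for arbitrary averages. Erbar, Huesmann and Lebl\'e \cite{EHL} used displacement convexity to prove uniqueness of a stationary minimizer for the log-gas. Swapping parts of two configurations to create entropy is an idea from Sheffield's work on random surfaces \cite{sheffield}.

Section 3 contains the proofs of uniqueness and equidistribution, Section 4 that of the Bernoulli property, and Section 5 that of Theorem \ref{thm:example}.

\section{Definitions and preliminary results}

\subsection{Subshifts}

Let $\A=\{0,\dots,m\}$ and let $\sigma$ be the left shift on $\A^\Z$. A \emph{subshift} is a closed set $X\subseteq\A^\Z$ with $\sigma X=X$. We write $\LL_n(X)$ for its set of words of length $n$, $M(X,\sigma)$ for its set of invariant Borel probability measures, and $\Per(n)$ for its set of periodic points of period at most $n$. We put $[a]_0=\{x:x_0=a\}$.

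For an interval $I$ of integers, $x_I$ is the restriction of $x$ to $I$ and, if $I$ is finite,
\[
x(I)=\sum_{i\in I}x_i .
\]
The \emph{past} of $x$ is $x^-=x_{(-\infty,0)}$. Juxtaposition denotes concatenation.

\subsection{Measures of maximal entropy and equilibrium states}

The standard facts in this subsection can be found in \cite{glasner,walters}. Given $\psi:\A\to\mathbb{R}$, the \emph{pressure} is
\[
P=\max_{\mu\in M(X,\sigma)}\Big(h_\mu+\int\psi(x_0)\,d\mu\Big)=\lim_{N\to\infty}\frac1N\log\sum_{w\in\LL_N(X)}e^{\sum_n\psi(w_n)} .
\]
Measures attaining the maximum are \emph{equilibrium states}. They exist because $\mu\mapsto h_\mu$ is upper semicontinuous, and almost every ergodic component of an equilibrium state is an equilibrium state. For $\psi=0$ we have $P=h_{top}(X)$, and they are the \emph{measures of maximal entropy}.

By Jensen's inequality, every random word $w=w_0\dots w_{N-1}\in\LL_N(X)$ satisfies
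\begin{equation}\label{eq:upper}
\Phi(w):=H(w)+\E\sum_{n<N}\psi(w_n)\le NP+o(N),
\end{equation}
where $H$ is Shannon entropy and the error term does not depend on $w$.

For a probability vector $p$ on $\A$ let $V(p)=H(p)+\sum_ap_a\psi(a)$. Any two values of $V$ differ by at most
\[
C=\log(m+1)+\max\psi-\min\psi .
\]
For a random letter $z$ and a $\sigma$-algebra $\G$, let $V(z\mid\G)$ be the random variable obtained by applying $V$ to the conditional law of $z$ given $\G$. If $\G_0\subseteq\G_1\subseteq\cdots$ and each $w_n$ is $\G_{n+1}$-measurable, the chain rule gives
\begin{equation}\label{eq:chain}
\Phi(w)\ge\big(H(w)-H(w\mid\G_0)\big)+\sum_{n<N}\E\,V(w_n\mid\G_n).
\end{equation}
The term in parentheses is non-negative.

A measure $\mu\in M(X,\sigma)$ has the \emph{$K$-property} if the tail $\sigma$-algebra $\bigcap_n\sigma(x_i:i<n)$ is $\mu$-trivial. In that case its only joining with a system of zero entropy is the product. A system is \emph{Bernoulli} if it is isomorphic to an i.i.d.\ process; we allow constant processes and infinite entropy. The next two theorems are used only in Section 4. Let $\T=\mathbb{R}/\Z$.

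\begin{Theorem}[Rudolph \cite{rudolph}; see Kammeyer \cite{kammeyer} for infinite entropy]\label{thm:rudolph}
Let $(Y,S)$ be a Bernoulli system, $\Gamma$ a closed subgroup of $\T$ with Haar measure, and $\zeta:Y\to\Gamma$ measurable. If $(y,\theta)\mapsto(Sy,\theta+\zeta(y))$ is weakly mixing on $Y\times\Gamma$, then it is Bernoulli.
\end{Theorem}

For $\mu\in M(\A^\Z,\sigma)$, let $\mu^{(n)}$ be the law of the process whose blocks on the intervals $[in,(i+1)n)$ are independent, each distributed as $x_{[0,n)}$ under $\mu$. Let $\bar d(\mu,\mu^{(n)})$ be the infimum, over $\sigma^n$-invariant couplings, of the expected proportion of coordinates in $[0,n)$ at which the two processes differ.

\begin{Theorem}[Shields \cite{shields}]\label{thm:shields}
If $\bar d(\mu,\mu^{(n)})\to0$, then $\mu$ is Bernoulli.
\end{Theorem}

\subsection{Bounded density shifts}

The \emph{bounded density shift} of a function $f:\mathbb{N}_0\to[0,\infty)$ is
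\[
X_f=\{x\in\mathbb{N}_0^\Z: x(I)\le f(|I|)\text{ for every finite interval }I\}.
\]
Replacing $f(n)$ by the largest sum of a word in $\LL_n(X_f)$ does not change $X_f$. We therefore always assume that $f$ is \emph{canonical}, by which we mean integer-valued, non-decreasing and subadditive, with $f(0)=0$. We put $m=f(1)$. The \emph{limiting gradient} is $\alpha_f=\lim f(n)/n=\inf f(n)/n$. Every invariant measure satisfies $\int x_0\,d\mu\le\alpha_f$. In particular, if $\alpha_f=0$ the only invariant measure is the point mass at the zero sequence.

A finite or infinite sequence is \emph{admissible} if it satisfies $x(I)\le f(|I|)$ for all intervals $I$ in its domain. Admissibility is preserved by lowering letters and by padding with zeros. For an admissible left-infinite sequence $p$ and $k\ge0$, define
\[
s_k(p)=f(k+1)-(\text{sum of the last $k$ letters of }p),\qquad c(p)=\min_{k\ge0}s_k(p).
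\]
The $s_k(p)$ are non-negative integers and $s_0(p)=m$, so the minimum is attained and belongs to $\A$. For a letter $a$, the sequence $pa$ is admissible if and only if $a\le c(p)$.

The first part of the next lemma is essentially \cite[Theorem 5.2]{pavlovspec}.

\begin{Lemma}\label{lem:glue}
Suppose that $\alpha_f>0$.
\begin{enumerate}
\item There is a non-decreasing sequence of integers $k_n=o(n)$ such that every concatenation of words of $\LL_n(X_f)$, separated by runs of at least $k_n$ zeros, is admissible.
\item For any equilibrium state of any $\psi$, almost every point has infinitely many non-zero letters in both directions.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e_n=\max_{j\le n}(f(j)-\alpha_fj)=o(n)$ and $k_n=\lceil2e_n/\alpha_f\rceil$. An interval $I$ that meets at most one of the words has sum at most $f(|I|)$. If it meets $r\ge2$ of them, in $\ell$ positions altogether, its sum is at most
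\[
\alpha_f\ell+re_n\le\alpha_f(\ell+(r-1)k_n)\le\alpha_f|I|\le f(|I|).
\]

For the second part, concatenate independent words equal to $10^{k_1}$ with probability $\delta$ and to $0^{k_1+1}$ otherwise. By \eqref{eq:upper},
\[
P\ge\psi(0)+\frac{\delta\log(1/\delta)-C\delta}{k_1+1}>\psi(0)
\]
for small $\delta$. So no equilibrium state gives mass to the zero sequence, and the claim follows from Poincar\'e recurrence.
\end{proof}

\section{Intrinsic ergodicity}

Until Theorem \ref{thm:main} we fix $X=X_f$ with $\alpha_f>0$, so that $m\ge1$. We also fix a \emph{concave} function $\psi:\A\to\mathbb{R}$, meaning that its piecewise linear extension $\bar\psi$ to $[0,m]$ is concave.

\begin{definition}
A \emph{filtered system} is an invertible probability-preserving system $(\Omega,\PP,T)$ with an increasing sequence of $\sigma$-algebras $\F_n=T^{-n}\F_0$, $n\in\Z$. A process $z_n=z_0\circ T^n$ is \emph{adapted} if $z_0$ is $\F_1$-measurable and $z\in X$ almost surely. It is \emph{optimal} if in addition $\E\,V(z_0\mid\F_0)\ge P$.
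\end{definition}

For an adapted process, $z^-$ is $\F_0$-measurable, so
\[
\E\,V(z_0\mid\F_0)\le H(z_0\mid z^-)+\E\,\psi(z_0)\le P .
\]
Hence the law of an optimal process is an equilibrium state. We first show that an optimal process uses every letter that its past allows.

\begin{Lemma}\label{lem:support}
If $z$ is optimal, then almost surely the conditional law of $z_0$ given $\F_0$ has support $\{0,\dots,c(z^-)\}$.
\end{Lemma}

\begin{proof}
The support is contained in this set because $z\in X$. Suppose that for some letter $a$ there is $E\in\F_0$ of positive probability on which $a\le c(z^-)$ and $\PP(z_0=a\mid\F_0)=0$. By Lemma \ref{lem:glue} we may shrink $E$ so that $z_{-k}\ne0$ on $E$ for a fixed $k\ge1$. Let $\tau$ be the position of the $m$th non-zero letter of $z_{[1,\infty)}$. By Kac's formula, the $j$th return time to $\{z_{-k}\ne0\}$ has integral at most $j$ over that set. Therefore $R:=\int_E\tau\,d\PP\le m+k$.

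Fix $\delta>0$. Independently of $\Omega$, toss independent coins at times $n\ge0$, with probability $\delta$ of heads. We define a sequence $w$ from left to right. It copies $z$, except that an \emph{operation} starts at time $n\ge0$ if $n$ is not \emph{busy}, $T^n\omega\in E$, and the $n$th coin shows heads. In that case $w$ equals $a0\dots0$ on $[n,n+\tau\circ T^n]$, and the times of this interval other than $n$ are declared busy.

We check that $w$ is admissible. The sum of $z$ on the interval of an operation is at least $m\ge a$. So on every final segment of such an interval the sum of $w$ is at most that of $z$. Let $I=[i,j]$. If $j$ is in the interval of no operation, it follows that $w(I)\le z(I)$. If $j$ is in the interval of the operation started at $n$, then either $i>n$ and $w(I)=0$, or
\[
w(I)\le z([i,n))+a\le f(n-i+1)\le f(|I|),
\]
because $a\le c(z_{(-\infty,n)})$.

Let $\G_n$ be generated by $\F_n$ and the coins before time $n$. Then $w_n$ is $\G_{n+1}$-measurable. The event that $n$ is busy lies in $\G_n$, and its probability is at most $\delta\sum_{j\ge1}\PP(E\cap\{\tau\ge j\})=\delta R$. Let $p$ be the conditional law of $z_n$ given $\F_n$. There are three cases.
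\begin{itemize}
\item If $n$ is busy, then $V(w_n\mid\G_n)\ge V(p)-C$.
\item If $n$ is not busy and $T^n\omega\notin E$, then $V(w_n\mid\G_n)=V(p)$.
\item If $n$ is not busy and $T^n\omega\in E$, then $p_a=0$, and so
\[
V(w_n\mid\G_n)=(1-\delta)V(p)+\delta\psi(a)+H(\delta,1-\delta)\ge V(p)-C\delta+\delta\log(1/\delta).
\]
\end{itemize}
Thus for every $n\ge0$,
\[
\E\,V(w_n\mid\G_n)\ge P-C\delta(R+1)+(\PP(E)-\delta R)\,\delta\log(1/\delta).
\]
For small $\delta$ the right side is a constant larger than $P$. This contradicts \eqref{eq:upper} and \eqref{eq:chain}.
\end{proof}

Next we study averaging and rounding. For a non-decreasing function $q:(0,1)\to[0,m]$ and a uniform variable $U$ on $(0,1)$, define
\[
W(q)=\int_0^1V\big(\text{law of }\lfloor\theta+q(U)\rfloor\big)\,d\theta .
\]
If $q$ is integer-valued, this is the value of $V$ at the law of $q(U)$.

\begin{Lemma}\label{lem:concave}
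We have
\begin{equation}\label{eq:W}
W(q)=\iint_{0<u<v<1}\frac{\min\{q(v)-q(u),1\}}{v-u}\,du\,dv+\int_0^1\bar\psi(q(u))\,du .
\end{equation}
Consequently $W\big(\int q_t\,d\kappa(t)\big)\ge\int W(q_t)\,d\kappa(t)$ for every measurable family $(q_t)$ of such functions and every probability measure $\kappa$.
\end{Lemma}

\begin{proof}
Let $Q:(0,1)\to\A$ be non-decreasing. Its level sets are intervals, say of lengths $p_a$. For $0<r<1$, the set of $u\in(0,1-r)$ with $Q(u)\ne Q(u+r)$ has measure
\[
1-r-\sum_a\max\{p_a-r,0\}=\sum_a\min\{p_a,r\}-r .
\]
Integrate against $dr/r$, using $\int_0^1\min\{p,r\}\,dr/r=p-p\log p$. This gives
\[
H(Q(U))=\iint_{0<u<v<1}\frac{\mathbf 1\{Q(u)\ne Q(v)\}}{v-u}\,du\,dv .
\]
Now take $Q=\lfloor\theta+q\rfloor$ with $\theta$ uniform in $[0,1)$. The probability that $Q(u)\ne Q(v)$ is $\min\{q(v)-q(u),1\}$, and the mean of $\psi(Q(u))$ is $\bar\psi(q(u))$. This proves \eqref{eq:W}. Both integrands in \eqref{eq:W} are concave in $q$, so the last claim is Jensen's inequality.
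\end{proof}

A filtered system is \emph{driven} by $U_0$ if $U_0$ is uniform on $(0,1)$, $\F_1$-measurable, and independent of $\F_0$.

\begin{Lemma}\label{lem:round}
On a system driven by $U_0$, let $q_\omega:(0,1)\to[0,m]$ be non-decreasing, with $(\omega,u)\mapsto q_\omega(u)$ measurable for $\F_0\otimes\mathrm{Borel}$. Put $\xi_0=q_\omega(U_0)$ and $\xi_n=\xi_0\circ T^n$. Suppose that $\E\,W(q_\omega)\ge P$ and that almost surely $\xi(I)\le f(|I|)$ for all $I$.

Equip $\Omega\times[0,1)$ with the product of $\PP$ and Lebesgue measure, the map $T'(\omega,\theta)=(T\omega,\theta+\xi_0\bmod1)$, and the $\sigma$-algebras $\F'_n=\F_n\otimes\mathrm{Borel}$. Then $z_0=\lfloor\theta+\xi_0\rfloor$ defines an optimal process on this filtered system.
\end{Lemma}

\begin{proof}
Since $\xi_n$ is $\F_{n+1}$-measurable, we have $(T')^{-n}\F'_0=\F_n\vee\sigma(\theta_n)$, where $\theta_n$ is the second coordinate of $(T')^n(\omega,\theta)$. These $\sigma$-algebras increase with $n$ and equal $\F_n\otimes\mathrm{Borel}$ for $n\ge0$; for $n<0$ we take them as the definition of $\F'_n$. From $z_n=\xi_n+\theta_n-\theta_{n+1}$ we get
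\begin{equation}\label{eq:tele}
z([i,j))=\xi([i,j))+\theta_i-\theta_j .
\end{equation}
The left side is an integer smaller than $f(j-i)+1$, so $z\in X$. Given $\F'_0$, the variable $U_0$ is uniform, while $\theta$ and $q_\omega$ are known. Hence $\E\,V(z_0\mid\F'_0)=\E\,W(q_\omega)\ge P$.
\end{proof}

We will apply this to a stationary version of the Knothe--Rosenblatt coupling. For $\mu\in M(X,\sigma)$, fix a version $\mu(\cdot\mid p)$ of the conditional law of $x_0$ given $x^-=p$, and let
\[
Q_\mu(p,u)=\min\{a:\mu(\{0,\dots,a\}\mid p)\ge u\}
\]
be its quantile function.

\begin{definition}
A \emph{monotone joining} of $\mu,\nu\in M(X,\sigma)$ is a shift-invariant law of a triple $(x,y,U)\in X\times X\times(0,1)^\Z$ such that
\begin{itemize}
\item $x$ has law $\mu$ and $y$ has law $\nu$,
\item $U_0$ is uniform and independent of $\F_0=\sigma(x^-,y^-,U^-)$, and
\item $x_0=Q_\mu(x^-,U_0)$ and $y_0=Q_\nu(y^-,U_0)$ almost surely.
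\end{itemize}
\end{definition}

With $T$ the shift, a monotone joining is a filtered system driven by $U_0$. By stationarity, $U_{[n,\infty)}$ is i.i.d.\ and independent of $\F_n$ for every $n$.

\begin{Lemma}\label{lem:joining}
Any $\mu,\nu\in M(X,\sigma)$ have a monotone joining in which $x$ and $y$ are conditionally independent given $U$. If $\mu$ and $\nu$ are ergodic, then almost every ergodic component of it is a monotone joining of $\mu$ and $\nu$.
\end{Lemma}

\begin{proof}
Take $x$ with law $\mu$ and an independent i.i.d.\ sequence $(\eta_n)$ of uniform variables. Put
\[
U_n=\mu\big(\{a:a<x_n\}\mid x_{(-\infty,n)}\big)+\eta_n\,\mu\big(\{x_n\}\mid x_{(-\infty,n)}\big).
\]
Then $(x,U)$ is stationary and $x_0=Q_\mu(x^-,U_0)$. Given $(x^-,\eta^-)$, the variable $U_0$ is uniform. So $U$ is i.i.d., and $U_{[0,\infty)}$ is independent of $(x^-,U^-)$. In particular, the conditional law of $x^-$ given $U$ depends only on $U^-$.

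Construct $(y,U)$ in the same way from $\nu$, and take the relatively independent joining over $U$. The conditional law of $(x^-,y^-)$ given $U$ is a product of two laws that depend only on $U^-$. Hence $U_0$ is independent of $\F_0$.

Every invariant set agrees almost surely with a set in $\F_0$. So $U_0$ remains uniform and independent of $\F_0$ after conditioning on the invariant $\sigma$-algebra. The two identities for $x_0$ and $y_0$ pass to almost every component, and so do the marginals $\mu$ and $\nu$ when they are ergodic.
\end{proof}

In the next two lemmas we work in a monotone joining of two equilibrium states $\mu$ and $\nu$. The conditional law of $x_0$ given $\F_0$ is $\mu(\cdot\mid x^-)$, so $x$ is optimal, and likewise $y$. Apply Lemma \ref{lem:support} to both, and consider values of $U_0$ close to $0$ and close to $1$. We find that almost surely
\begin{equation}\label{eq:ends}
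\PP(x_0=y_0=0\mid\F_0)>0,\qquad\PP\big(x_0=c(x^-),\ y_0=c(y^-)\mid\F_0\big)>0 .
\end{equation}

Call two admissible left-infinite sequences $p,p'$ \emph{aligned} if there is a single $k$ with $s_k(p)=c(p)$ and $s_k(p')=c(p')$.

\begin{Lemma}\label{lem:aligned}
Almost surely, $x^-$ and $y^-$ are aligned.
\end{Lemma}

\begin{proof}
Let $q=\frac12(Q_\mu(x^-,\cdot)+Q_\nu(y^-,\cdot))$, so that $\xi=\frac12(x+y)$. Lemma \ref{lem:concave} gives $\E\,W(q)\ge P$, so the process $z$ of Lemma \ref{lem:round} is optimal. Put
\[
t_k=\tfrac12\big(s_k(x^-)+s_k(y^-)\big),\qquad t=\tfrac12\big(c(x^-)+c(y^-)\big).
\]
By \eqref{eq:tele}, $s_k(z^-)=\theta+t_k-\theta_{-k}$. This is an integer and $\theta_{-k}\in[0,1)$, so $s_k(z^-)=\lfloor\theta+t_k\rfloor$. Therefore $c(z^-)=\lfloor\theta+\min_kt_k\rfloor$.

On the other hand $\xi_0\le t$, so $z_0\le\lfloor\theta+t\rfloor$, and this bound is $\F'_0$-measurable. Lemma \ref{lem:support}, applied to $z$, gives
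\[
\lfloor\theta+\min_kt_k\rfloor\le\lfloor\theta+t\rfloor\quad\text{almost surely.}
\]
Integrating over $\theta$ yields $\min_kt_k\le t$. An index $k$ with $t_k\le t$ minimizes both $s_k(x^-)$ and $s_k(y^-)$.
\end{proof}

\begin{Lemma}\label{lem:exchange}
We have $\PP(x_0=y_0=m)>0$. Moreover, almost surely the following holds for all right-infinite sequences $v$: if $y^-m\,v$ is admissible then so is $x^-0\,v$, and if $x^-m\,v$ is admissible then so is $y^-0\,v$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:glue} there is $j$ such that, with positive probability, $x([0,j])\ge m$ and $y([0,j])\ge m$. When this happens, $x^-0^jm$ and $y^-0^jm$ are admissible. So the $\F_0$-measurable event $\{c(x^-0^j)=c(y^-0^j)=m\}$ has positive probability. Applying \eqref{eq:ends} at times $0,\dots,j$ gives $\PP(x_j=y_j=m)>0$, which is the first claim.

For the second claim, define an $\F_0$-measurable sequence $b=b_0b_1\dots$ recursively. If $c(x^-b_{[0,j)})=c(y^-b_{[0,j)})$, let $b_j$ be this common value; otherwise let $b_j=0$. Both $x^-b$ and $y^-b$ are admissible. Let $D_j$ be the event that $x_{[0,j)}=y_{[0,j)}=b_{[0,j)}$. By \eqref{eq:ends} and induction, $\PP(D_j\mid\F_0)>0$ almost surely. By Lemma \ref{lem:aligned} at time $j$, the $\F_0$-measurable event that $x^-b_{[0,j)}$ and $y^-b_{[0,j)}$ are not aligned meets $D_j$ in a null set. Hence this event is null. From now on we fix pasts for which these two sequences are aligned for every $j\ge0$.

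Let $u=u_0u_1\dots$ be any sequence such that $y^-u$ is admissible. We show by induction that
\begin{equation}\label{eq:greedy}
u([0,j))\le b([0,j))+m\qquad(j\ge0).
\end{equation}
This is clear for $j=0$. Assume it up to $j$. Let $k$ be a common minimizing index for $x^-b_{[0,j)}$ and $y^-b_{[0,j)}$, and put $i=j-k$ and $c'=c(y^-b_{[0,j)})$. Then
\begin{equation}\label{eq:window}
(y^-u)([i,j])\le f(k+1)=(y^-b)([i,j))+c' .
\end{equation}
If $i<0$, cancel the letters of $y^-$ in \eqref{eq:window} to get $u([0,j])\le b([0,j))+c'\le b([0,j])+m$. If $i\ge0$, the two sequences have the same last $k$ letters. By the choice of $k$ they have the same value of $c$, and so $b_j=c'$. Then \eqref{eq:window} reads $u([i,j])\le b([i,j])$, and we add \eqref{eq:greedy} for $i$. This completes the induction.

Now take $u=m\,v$. For $i<0\le j$, inequality \eqref{eq:greedy} gives
\[
(x^-0\,v)([i,j])=x([i,0))+u([0,j])-m\le(x^-b)([i,j])\le f(j-i+1).
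\]
All other intervals lie within $x^-$ or within $0\,v$, and both are admissible. So $x^-0\,v$ is admissible. The other implication is symmetric.
\end{proof}

We can now switch between the two processes. Let $\F_{-\infty}=\bigcap_n\F_n$. A function on $X$ is \emph{local} if it depends on finitely many coordinates.

\begin{Proposition}\label{prop:switch}
In an ergodic monotone joining of two equilibrium states,
\[
\E[g\,\phi(x)]=\E[g\,\phi(y)]
\]
for every bounded $\F_{-\infty}$-measurable $g$ and every local $\phi$.
\end{Proposition}

\begin{proof}
After shifting and scaling, we may assume that $\phi$ depends on the coordinates in $[0,d)$ and that $|g|,|\phi|\le1$. Call the two expectations $a_x$ and $a_y$, and suppose that $\Delta=|a_x-a_y|>0$.

Let $B_n=\{x_n=y_n=m\}$. By Lemma \ref{lem:exchange} there is $\gamma>0$ such that the events $A_n=\{\PP(B_n\mid\F_n)\ge\gamma\}$ have positive probability. Then $\PP(A_0\cap B_0)>0$, so by ergodicity
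\[
\rho_n=\min\{j\ge0:A_{n+j}\cap B_{n+j}\text{ occurs}\}
\]
is almost surely finite. Fix an integer $M$ with
\begin{equation}\label{eq:M}
\tfrac12\log M-2\log2-2C/\gamma\ge1 .
\end{equation}
For an interval $I$ of length $\ell$ and a sequence $v$ defined on $I$, put
\[
\Av_I(v)=\frac1\ell\sum_{n:\,[n,n+d)\subseteq I}(g\circ T^n)\,\phi(v_{[n,n+d)}).
\]
All the weights $g\circ T^n$ are $\F_0$-measurable. Call $I$ \emph{good} if
\[
|\Av_I(x)-a_x|<\Delta/4,\qquad|\Av_I(y)-a_y|<\Delta/4,\qquad\rho_{\min I}+1<\Delta\ell/8 .
\]
By the ergodic theorem and stationarity, we can fix $\ell$ so that each interval of length $\ell$ is good with probability at least $1-1/(2M)$.

\medskip\noindent\emph{Step 1: two random words.}
Let $N=rM\ell$, where $r$ will tend to infinity. Divide $[0,N)$ into $r$ \emph{blocks}, and each block into $M$ \emph{pieces} of length $\ell$. Let $J=(J_1,\dots,J_r)$ be uniform on $\{1,\dots,M\}^r$ and independent of $(x,y,U)$.

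We define words $w,w'$ of length $N$ from left to right. At first $w$ copies $x$ and $w'$ copies $y$. A time $n$ in the $i$th block is an \emph{attempt} if it lies in or after the $J_i$th piece, $A_n$ occurs, and there has been no switch earlier in this block. At an attempt we put $w_n=w'_n=0$. An attempt at which $B_n$ occurs is a \emph{switch}; after it, $w$ and $w'$ exchange the processes that they copy.

\medskip\noindent\emph{Step 2: the words are admissible.}
Let $n_1<\dots<n_s$ be the switches. Let $x^{(0)}=x$, and let $x^{(j)}\in\{x,y\}$ be the process that $w$ copies after $n_j$. Define $\tilde w\in\A^\Z$ to be $0$ at the switches and to agree with $x^{(0)},\dots,x^{(s)}$ on the successive complementary intervals. We claim that
\[
\tilde w^{(j)}:=x^{(j)}_{(-\infty,n_j]}\,\tilde w_{(n_j,\infty)}\quad(1\le j\le s),\qquad\tilde w^{(0)}:=\tilde w,
\]
are admissible. Indeed $\tilde w^{(s)}=x^{(s)}$. For $j\ge1$, the sequence $\tilde w^{(j)}$ has the letter $m$ at $n_j$, and
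\[
\tilde w^{(j-1)}=x^{(j-1)}_{(-\infty,n_j)}\,0\,\tilde w_{(n_j,\infty)} .
\]
The conclusion of Lemma \ref{lem:exchange} holds almost surely at all times simultaneously, so the claim follows by descending induction. Since $w\le\tilde w_{[0,N)}$ coordinatewise, $w\in\LL_N(X)$. The same argument applies to $w'$.

\medskip\noindent\emph{Step 3: the cost of the attempts.}
Let $\G_n=\F_n\vee\sigma(J)$. Whether $n$ is an attempt, and which process each word is copying at time $n$, are $\G_n$-measurable. Given $\G_n$, an attempt at $n$ is a switch with probability at least $\gamma$. There are at most $r$ switches, so the expected number of attempts is at most $r/\gamma$. If $n$ is not an attempt, then
\[
V(w_n\mid\G_n)+V(w'_n\mid\G_n)=V(x_n\mid\F_n)+V(y_n\mid\F_n).
\]
At an attempt the two sides differ by at most $2C$. Hence
\begin{equation}\label{eq:cost}
\sum_{n<N}\E\big[V(w_n\mid\G_n)+V(w'_n\mid\G_n)\big]\ge2NP-2Cr/\gamma .
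\end{equation}

\medskip\noindent\emph{Step 4: the information in the switches.}
With probability at least $1/2$, all pieces of the $i$th block are good. Suppose this happens, and suppose that $w$ is copying $x$ at the start of the block. On each piece $I$ before the $J_i$th, $w$ agrees with $x$, so $|\Av_I(w)-a_y|>\Delta/2$. On the $J_i$th piece $I$, it agrees with $y$ outside the first $\rho_{\min I}+1$ positions, so
\[
|\Av_I(w)-a_y|<\frac\Delta4+\frac{2(\rho_{\min I}+1)}{\ell}<\frac\Delta2 .
\]
Thus $J_i$ is the index of the first piece with $|\Av_I(w)-a_y|<\Delta/2$. If $w$ is copying $y$ at the start of the block, the same is true with $a_x$.

So $J_i$ can be guessed, with error probability at most $1/2$, from $w$, $\F_0$, and one bit that names the process copied at the start of the block. By Fano's inequality,
\[
H(J_i\mid w,\F_0)\le2\log2+\tfrac12\log M .
\]
Using the symmetry of conditional mutual information, we obtain
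\begin{align}
H(w)-H(w\mid\G_0)&\ge H(w\mid\F_0)-H(w\mid J,\F_0)\notag\\
&=H(J)-H(J\mid w,\F_0)\ge r\big(\tfrac12\log M-2\log2\big).\label{eq:gain}
\end{align}

Finally, apply \eqref{eq:chain} to $w$ and $w'$. By \eqref{eq:M}, \eqref{eq:cost} and \eqref{eq:gain},
\[
\Phi(w)+\Phi(w')\ge2NP+r=2NP+\frac{N}{M\ell}.
\]
Since $M$ and $\ell$ are fixed, this contradicts \eqref{eq:upper} for large $r$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $X_f$ be a bounded density shift and let $\psi$ be concave. Then $\psi$ has a unique equilibrium state, and it has the $K$-property. In particular, $X_f$ is intrinsically ergodic.
\end{Theorem}

\begin{proof}
The case $\alpha_f=0$ is trivial, so let $\alpha_f>0$. Let $\mu,\nu$ be ergodic equilibrium states, possibly equal, and take the joining of Lemma \ref{lem:joining}. Let $\phi$ be local, and let $g=g(x)$ be bounded and measurable for the tail $\sigma$-algebra of $x$. Applying Proposition \ref{prop:switch} to the ergodic components and integrating gives $\E[g\,\phi(x)]=\E[g\,\phi(y)]$.

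The function $g$ is independent of $U_{[n,\infty)}$ for every $n$, hence of $U$. Since $x$ and $y$ are conditionally independent given $U$,
\[
\int g\phi\,d\mu=\E\big[\E[g\mid U]\;\E[\phi(y)\mid U]\big]=\int g\,d\mu\int\phi\,d\nu .
\]
Taking $g=1$ shows that $\mu=\nu$, and uniqueness follows from the ergodic decomposition. The identity then says that $g$ is uncorrelated with every local function. So $g$ is almost surely constant, which is the $K$-property.
\end{proof}

\begin{corollary}\label{cor:periodic}
For every bounded density shift, the measures
\[
\mu_n=\frac1{|\Per(n)|}\sum_{x\in\Per(n)}\delta_x
\]
converge in the weak* topology to the measure of maximal entropy.
\end{corollary}

\begin{proof}
We may assume $\alpha_f>0$. For large $n$ and $w\in\LL_{n-k_n}(X_f)$, the periodic repetition of $w0^{k_n}$ is in $X_f$ by Lemma \ref{lem:glue}. So $\log|\Per(n)|\ge nh_{top}(X_f)-o(n)$. Each word equals $x_{[0,n)}$ for at most $n$ points $x\in\Per(n)$, one for each period. As $\mu_n$ is invariant, for $j\le n$ we get
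\[
\frac1jH_{\mu_n}(x_{[0,j)})\ge\frac1nH_{\mu_n}(x_{[0,n)})\ge\frac1n\log\frac{|\Per(n)|}{n}\ge h_{top}(X_f)-o(1).
\]
Letting $n\to\infty$ and then $j\to\infty$ shows that every limit point of $(\mu_n)$ has maximal entropy. Now apply Theorem \ref{thm:main}.
\end{proof}

Concavity of $\psi$ entered only through Lemma \ref{lem:concave}. We do not know whether it is necessary.

\begin{question}
Can a locally constant potential on a bounded density shift have more than one equilibrium state?
\end{question}

\section{The Bernoulli property}

We now round the average of all the sequences that can be generated by a given $U$. By uniqueness, the result has the same law as the original process.

\begin{Proposition}\label{prop:circle}
Let $\alpha_f>0$, let $\psi$ be concave, and let $\mu$ be its equilibrium state. There are a Bernoulli system $(Y,S)$ and a measurable $\xi:Y\to\T$ such that $\mu$ is a factor of the map $(y,\theta)\mapsto(Sy,\theta+\xi(y))$ on $Y\times\T$, with the product measure.
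\end{Proposition}

\begin{proof}
Let $(x,U)$ be as in the proof of Lemma \ref{lem:joining}. Let $Y=(0,1)^\Z$ carry the law of $U$, with $\F_0=\sigma(U^-)$. This is a Bernoulli system driven by $U_0$. The conditional law of $x^-$ given $U$ depends only on $U^-$; call it $\kappa_{U^-}$. Define
\[
q(u)=\int Q_\mu(p,u)\,d\kappa_{U^-}(p).
\]
In the notation of Lemma \ref{lem:round}, $\xi_n=\E[x_n\mid U]$, and so $\xi(I)\le f(|I|)$ for every $I$. By Lemma \ref{lem:concave},
\[
\E\,W(q)\ge\E\,W(Q_\mu(x^-,\cdot))=P .
\]
Lemma \ref{lem:round} gives an optimal process on the extension of $Y$ by $\xi_0\bmod1$. Its law is an equilibrium state, so it is $\mu$ by Theorem \ref{thm:main}.
\end{proof}

This extension need not be ergodic, so Theorem \ref{thm:rudolph} does not apply directly. The second half of the following proof removes a possible rotation. It is a variant of a theorem of Thouvenot \cite{thouvenot} on factors of the product of a Bernoulli system with a system of zero entropy.

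\begin{Theorem}\label{thm:bernoulli}
Let $X_f$ be a bounded density shift and let $\psi$ be concave. Then the equilibrium state $\mu$ of $\psi$ is Bernoulli.
\end{Theorem}

\begin{proof}
Assume $\alpha_f>0$, and take $Y,S,\xi$ from Proposition \ref{prop:circle}. We first show that $\mu$ is a factor of the product of a Bernoulli system and a rotation of $\T$.

Consider the extension of $Y$ by a function $\zeta$ with values in a closed subgroup $\Gamma\subseteq\T$. Expanding an eigenfunction in the characters of $\Gamma$ shows that this extension is weakly mixing unless $\chi\circ\zeta$ is cohomologous to a constant for some non-trivial character $\chi$. So if no $k\xi$ with $k\ge1$ is cohomologous to a constant, the extension by $\xi$ is Bernoulli by Theorem \ref{thm:rudolph}, and any rotation will do.

Otherwise let $k\ge1$ be the least integer for which $k\xi$ is cohomologous to a constant. Dividing real lifts of the constant and of the transfer function by $k$, we can write
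\[
\xi=\zeta+\beta+h\circ S-h,
\]
with $\beta\in\T$, $h:Y\to\T$ measurable, and $\zeta$ taking values in $\Gamma=(\frac1k\Z)/\Z$. By minimality of $k$, no $j\zeta$ with $0<j<k$ is cohomologous to a constant. Hence the extension $Y\times\Gamma$ by $\zeta$ is weakly mixing, and so Bernoulli. The map $(y,\theta,t)\mapsto(y,\theta+t+h(y))$ is a factor map from its product with the rotation by $\beta$ onto the extension by $\xi$.

In both cases, $\mu$ is the law of a process
\[
z_j=F(\sigma^jb,\,t+j\beta),
\]
where $b$ is an i.i.d.\ sequence, $t$ is uniform on $\T$ and independent of $b$, and $F$ is measurable with values in $\A$. Since $\mu$ has the $K$-property and a rotation has zero entropy, $z$ is independent of $t$. So $z$ has law $\mu$ for almost every fixed $t$.

Let $\varepsilon>0$. Choose $L$ and a function $F'$ of $(b_{[-L,L]},t)$ with $\PP(F\ne F')<\varepsilon$. Fix $n$. For $i\in\Z$, let $b^{(i)}$ agree with $b$ on $I_i=[in,(i+1)n)$ and have fresh independent coordinates elsewhere. Define
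\[
\tilde z_j=F(\sigma^jb^{(i)},\,t+j\beta)\qquad(j\in I_i).
\]
The $b^{(i)}$ are independent of one another and of $t$, and each has the law of $b$. So $\tilde z$ has law $\mu^{(n)}$ for almost every $t$, and $(z,\tilde z)$ is a $\sigma^n$-invariant coupling of $\mu$ and $\mu^{(n)}$. If $[j-L,j+L]\subseteq I_i$, comparing both letters with $F'$ gives $\PP(z_j\ne\tilde z_j)<2\varepsilon$. Therefore
\[
\bar d(\mu,\mu^{(n)})\le2\varepsilon+2L/n .
\]
As $\varepsilon$ was arbitrary, $\mu$ is Bernoulli by Theorem \ref{thm:shields}.
\end{proof}

Theorem \ref{thm:intro} follows from Theorem \ref{thm:main}, Corollary \ref{cor:periodic} and Theorem \ref{thm:bernoulli}, with $\psi=0$.

\section{Maximal entropy and maximal density}

Fix $\alpha\in(0,1/2)$. For a binary bounded density shift $X$, define
\[
h_\alpha(X)=\max\{h_\nu:\nu\in M(X,\sigma),\ \nu([1]_0)\le\alpha\}.
\]
The maximum exists by upper semicontinuity. Call $X$ \emph{heavy} if $h_{top}(X)>h_\alpha(X)$. The measure of maximal entropy of a heavy shift gives $[1]_0$ mass larger than $\alpha$. The full shift, given by $f(n)=n$, is heavy because $\alpha<1/2$.

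\begin{Lemma}\label{lem:heavy}
If $X_f$ is heavy and $0<\varepsilon<1$, there is a canonical $f'\le f$ such that $X_{f'}$ is heavy and $\alpha_{f'}\le\alpha+\varepsilon$.
\end{Lemma}

\begin{proof}
A heavy shift has positive entropy, so $\alpha_f>0$. Let $\nu$ attain $s=h_\alpha(X_f)$, let $\mu$ have maximal entropy, and put $\lambda=(1-\frac\varepsilon2)\nu+\frac\varepsilon2\mu$. Then $h_\lambda>s$ and $\lambda([1]_0)\le\alpha+\varepsilon/2$. With $k_n$ as in Lemma \ref{lem:glue}, fix $n$ such that
\[
H_n:=H_\lambda(x_{[0,n)})\ge nh_\lambda>(n+k_n)s .
\]
Sample $r$ independent words of length $n$ from $\lambda$. Apply the weak law of large numbers to their sums and to the logarithms of their probabilities. It shows that at least $e^{rH_n-o(r)}$ tuples $(w^{(1)},\dots,w^{(r)})\in\LL_n(X_f)^r$ contain at most $rn(\alpha+\varepsilon)$ ones in total. Fix $r$ for which the number of such tuples exceeds $e^{r(n+k_n)s}$.

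Let $Z$ be the subshift of all bi-infinite concatenations of the corresponding words $w^{(1)}0^{k_n}\cdots w^{(r)}0^{k_n}$. Then $h_{top}(Z)>s$, and $Z\subseteq X_f$ by Lemma \ref{lem:glue}. Let $f'(j)$ be the largest sum of a word in $\LL_j(Z)$. This function is canonical, $f'\le f$, and $\alpha_{f'}\le\alpha+\varepsilon$. Since $Z\subseteq X_{f'}\subseteq X_f$,
\[
h_{top}(X_{f'})>s\ge h_\alpha(X_{f'}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Starting from the full shift, Lemma \ref{lem:heavy} gives canonical functions $f_1\ge f_2\ge\cdots$ with $X_{f_i}$ heavy and $\alpha_{f_i}\le\alpha+2^{-i}$. Their pointwise limit $f$ is canonical, $X_f=\bigcap_iX_{f_i}$, and $\alpha_f\le\alpha$.

Let $\mu_i$ be the measure of maximal entropy of $X_{f_i}$, and let $\mu$ be a weak* limit point of $(\mu_i)$. Then $\mu\in M(X_f,\sigma)$. By upper semicontinuity,
\[
h_\mu\ge\lim_ih_{top}(X_{f_i})\ge h_{top}(X_f),
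\]
so $\mu$ is the measure of maximal entropy of $X_f$. Since $\mu_i([1]_0)>\alpha$ for all $i$, we conclude that $\alpha\le\mu([1]_0)\le\alpha_f\le\alpha$.
\end{proof}

\begin{remark}
These shifts are hereditary and have positive entropy, and $\mu$ maximizes the frequency of ones among their invariant measures. So both Question 3.7 and Question 3.8 of \cite{GPR} have negative answers. By \cite[Corollary 3.6]{GPR}, there is no such binary example with $\alpha_f>1/2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{austin} T. Austin, Bernoullicity of unique equilibrium measures and differentiability of the pressure, arXiv:2611.37709.

\bibitem{CP} V. Climenhaga and R. Pavlov, One-sided almost specification and intrinsic ergodicity, \emph{Ergodic Theory Dynam. Systems} 39 (2019), 2456--2480.

\bibitem{CT} V. Climenhaga and D. J. Thompson, Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors, \emph{Israel J. Math.} 192 (2012), 785--817.

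\bibitem{EHL} M. Erbar, M. Huesmann and T. Lebl\'e, The one-dimensional log-gas free energy has a unique minimizer, \emph{Comm. Pure Appl. Math.} 74 (2021), 615--675.

\bibitem{GPR} F. Garc\'ia-Ramos, R. Pavlov and C. Reyes, Measures of maximal entropy of bounded density shifts, \emph{Ergodic Theory Dynam. Systems} 44 (2024). Numbering as in arXiv:2302.07307.

\bibitem{glasner} E. Glasner, \emph{Ergodic Theory via Joinings}, American Mathematical Society, 2003.

\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality, arXiv:1905.04038.

\bibitem{hofbauer} F. Hofbauer, $\beta$-shifts have unique maximal measure, \emph{Monatsh. Math.} 85 (1978), 189--198.

\bibitem{kammeyer} J. W. Kammeyer, A classification of the isometric extensions of a multidimensional Bernoulli shift, \emph{Ergodic Theory Dynam. Systems} 12 (1992), 267--282.

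\bibitem{KLW} J. Ku{\l}aga-Przymus, M. Lema\'nczyk and B. Weiss, On invariant measures for $\mathcal{B}$-free systems, \emph{Proc. Lond. Math. Soc.} 110 (2015), 1435--1474.

\bibitem{mccann} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{pavlovspec} R. Pavlov, On non-uniform specification and uniqueness of the equilibrium state in expansive systems, arXiv:1702.02870.

\bibitem{pavlovslow} R. Pavlov, On subshifts with slow forbidden word growth, \emph{Ergodic Theory Dynam. Systems} 42 (2022), 1487--1516.

\bibitem{rudolph} D. J. Rudolph, Classifying the isometric extensions of a Bernoulli shift, \emph{J. Analyse Math.} 34 (1978), 36--60.

\bibitem{sheffield} S. Sheffield, \emph{Random Surfaces}, Ast\'erisque 304 (2005).

\bibitem{shields} P. C. Shields, Almost block independence, \emph{Z. Wahrsch. Verw. Gebiete} 49 (1979), 119--123.

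\bibitem{slomka} B. A. Slomka, A remark on discrete Brunn--Minkowski type inequalities via transportation of measure, arXiv:2008.00738.

\bibitem{stanley} B. Stanley, Bounded density shifts, \emph{Ergodic Theory Dynam. Systems} 33 (2013), 1891--1928.

\bibitem{thouvenot} J.-P. Thouvenot, Une classe de syst\`emes pour lesquels la conjecture de Pinsker est vraie, \emph{Israel J. Math.} 21 (1975), 208--214.

\bibitem{walters} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{wang} T. Wang, The $K$-property of equilibrium states for systems with non-uniform structure, arXiv:2610.37392.

\end{thebibliography}
\end{document}
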